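\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Hyperbolic ordinariness in genus one and two]{Hyperbolic ordinariness of twice-punctured elliptic curves and of curves of genus two}
\author{Claude}
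\date{Autonomous unpublished manuscript}

\begin{abstract}
Mochizuki asked whether every pointed stable curve in odd characteristic $p$ is hyperbolically ordinary, that is, carries a nilpotent ordinary indigenous bundle. We prove that the answer is yes for curves of genus one with two marked points, for every odd $p$. A smooth curve of this type carries at least
\[
(p^{2}+6p-3)/4
\]
such bundles. As a consequence, in every odd characteristic all but finitely many curves of genus two are hyperbolically ordinary.
\end{abstract}

\maketitle

\section{Introduction}

We fix an algebraically closed field $k$ of odd characteristic
\[
p=2n+1 .
\]
Let $(X,D)$ be a pointed stable curve of type $(g,r)$ over $k$. Thus $X$ has genus $g$, the divisor $D$ consists of $r$ marked points, and $2g-2+r>0$. We write
\begin{equation}\label{notation}
K:=\omega_X(D),\qquad T:=K^{-1},\qquad B:=H^{0}(X,K^{2}(-D)),
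\end{equation}
and $d:=\dim B=3g-3+r$.

The objects of this paper are the \emph{indigenous bundles} on $(X,D)$. These are the flat $\PP^1$-bundles which are given, in terms of a local generator $\partial$ of $T$, by a second order equation
\begin{equation}\label{ode}
\partial^{2}y=Qy,
\end{equation}
where $Q$ is regular and vanishes on $D$. They form an affine space $\cS$ under $B$, whose coordinates are the accessory parameters. For example, if $X$ is smooth and $(g,r)=(1,2)$, then $\cS$ is the counterpart in characteristic $p$ of the family of generalized Lam\'e equations
\[
y''=\Big[-\tfrac14\big(\wp(z+a)+\wp(z-a)\big)+q_1\big(\zeta(z+a)-\zeta(z-a)\big)+q_2\Big]y .
\]

The determinant of the $p$-curvature of \eqref{ode} defines a polynomial map $V:\cS\to\mathbb{A}^{d}$, called the \emph{Verschiebung}. The scheme
\[
\cN:=V^{-1}(0)
\]
of \emph{nilpotent} indigenous bundles is finite of length $p^{d}$, and its reduced points are the nilpotent \emph{ordinary} indigenous bundles. If there is at least one reduced point, then $(X,D)$ is said to be \emph{hyperbolically ordinary}. These notions are due to Mochizuki \cite{M1}. He showed that a nilpotent ordinary indigenous bundle determines a canonical lifting of the curve to the Witt vectors, in analogy with the theory of Serre and Tate. He also showed that the hyperbolically ordinary curves form a dense open subset of $\overline{\mathcal M}_{g,r}$. The following is one of the basic questions of his $p$-adic Teichm\"uller theory \cite[Introduction, \S2.1]{M2}:

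\begin{enumerate}
\item[(Q)] Is every pointed stable curve hyperbolically ordinary?
\end{enumerate}

The answer is yes for totally degenerate curves \cite[Chapter II, \S3]{M1}. The type $(0,4)$ is treated by Bouw and Wewers in \cite[Proposition 6.4]{BW}. Hoshi gave a positive answer for smooth curves of the types $(0,4)$ and $(1,1)$ with $p\leq7$ in \cite{H2}. For $p=3$ he did so for smooth curves of genus two in \cite{H1}, and for hyperelliptic curves of genus at most five in \cite{H3}. We know of no type with $d\geq2$ for which (Q) has been answered in all odd characteristics. Our main theorem does this for the type $(1,2)$.

\begin{theorem}[=Theorem \ref{count}]\label{thm1}
Every smooth curve of type $(1,2)$ over $k$ carries at least $(p^{2}+6p-3)/4$ nilpotent ordinary indigenous bundles.
\end{theorem}

Nothing is assumed about the two marked points, and the elliptic curve may be supersingular. The bound is attained when $p=3$; see Remark \ref{sharp}. Since the irreducible nodal curves of genus two are obtained by gluing the marked points of curves of type $(1,2)$, we also get the following.

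\begin{theorem}[=Theorem \ref{stable}]\label{thm2}
\ 
\begin{enumerate}
\item[(a)] Every pointed stable curve of type $(1,2)$, and every singular stable curve of genus two, is hyperbolically ordinary.
\item[(b)] Up to isomorphism, at most finitely many smooth curves of genus two over $k$ fail to be hyperbolically ordinary, and any such curve is defined over a finite field.
\end{enumerate}
\end{theorem}

We do not decide whether the exceptional set in (b) is empty, and we do not answer (Q) for arbitrary $(g,r)$.

Let us describe the method. The entries of the Jacobian matrix $M$ of $V$ have degree at most $n<p/2$. When $d=1$ and $M\neq0$, this already forces a simple root of $V$, by a count familiar from R\'edei's theory of lacunary polynomials \cite{R}. When $d=2$, the corresponding count on the curve $\det M=0$ gives nothing. We therefore look for further equations of low degree which hold at the non-reduced points of $\cN$. They come from the next result, which is valid for every smooth curve.

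\begin{theorem}[=Theorem \ref{identities}]\label{thm3}
There are a $d\times d$ matrix $N$ and column vectors $\alpha,\beta$, whose entries are polynomials on $\cS$ of degrees at most $n+1$, $n$ and $n+1$ respectively, such that
\[
MN^{t}=NM^{t},\qquad 4V=N\alpha+M\beta .
\]
\end{theorem}

For the type $(1,2)$, add the row $\alpha^{t}$ to $M$ and consider the scheme where the resulting $3\times2$ matrix has rank at most one. We show that at a non-reduced point of $\cN$ its length is at least that of $\cN$. If this scheme is finite, then its total length is $3n^{2}<p^{2}$, and Theorem \ref{thm1} follows. The main difficulty is to control its one-dimensional components for \emph{every} curve $(X,D)$. We prove that they can only come from a common factor of the entries of $M$, and that such a factor does not weaken the bound.

The proof of Theorem \ref{thm3} is a residue computation, but two known constructions lie behind it. The first identity is a form of the complete integrability of the Hitchin map in characteristic $p$; see \cite{LP,BT} for this map. The second uses the cocycle which compares local splittings of the Cartier operator, as in the work of Deligne and Illusie \cite{DI} and of Ogus and Vologodsky \cite{OV}. It is related to the canonical one-form of Bezrukavnikov and Travkin \cite{BT}.

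In Section \ref{sec2} we collect the facts about the $p$-curvature that we need. Theorem \ref{thm3} is proved in Section \ref{sec3}. In Section \ref{sec4} we study the points where the matrix $(M,N)$ fails to have maximal rank. This is applied in Section \ref{sec5} to the degeneracy scheme. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec6}.

\section{The $p$-curvature}\label{sec2}

Let $\partial$ be a local generator of $T$. We use it to write sections of the powers of $K$ as functions, and we put $f':=\partial f$. The connection attached to \eqref{ode} and its $p$-curvature are
\[
\nabla_{\partial}=\partial-A,\qquad
A=\begin{pmatrix}0&1\\ Q&0\end{pmatrix},\qquad
\psi:=\nabla_{\partial}^{\,p}-\nabla_{\partial^{p}} .
\]
The $p$-curvature is a horizontal section of the adjoint bundle tensored with $K^{p}$. Here each $K^{pj}$ carries its canonical connection, which is $f\mapsto f'$ in our frames. We set
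\[
V:=-\det\psi .
\]
At a marked point or a node, choose $\partial=\pm z\,d/dz$ on each branch. Then $\partial^{p}=\partial$ and $\nabla_\partial$ acts on the fibre by $-A$. Hence, at such a point,
\begin{equation}\label{residue}
\psi=A-A^{p}=(1-Q^{n})A,\qquad V=Q(1-Q^{n})^{2}.
\end{equation}

We use the following results of Mochizuki.\medskip

\noindent\textbf{Theorem 2.A.} (\cite[Chapter I, \S2; Chapter II, \S\S2--3]{M1}) \emph{Let $(X,D)$ be a pointed stable curve over $k$.}
\begin{enumerate}
\item[(i)] \emph{The indigenous bundles form an affine space $\cS$ under $B$, where $\delta\in B$ acts by $Q\mapsto Q+\delta$.}
\item[(ii)] \emph{The scheme $\cN=V^{-1}(0)$ is finite of length $p^{d}$. A point of $\cN$ is ordinary if and only if $dV$ is invertible there, that is, if and only if it is a reduced point of $\cN$.}
\item[(iii)] \emph{The hyperbolically ordinary curves form a dense open substack of $\overline{\mathcal M}_{g,r}\otimes\mathbb F_p$.}
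\end{enumerate}
\medskip

From here to the end of Section \ref{sec5}, the curve $X$ is smooth. Then the horizontal sections of $K^{pj}$ are the $p$-th powers of the sections of $K^{j}$. By \eqref{residue}, $V$ vanishes on $D$, so it lies in the vector space $\{\delta^{p}\,|\,\delta\in B\}$. We fix an origin of $\cS$ and a basis $\delta_1,\dots,\delta_d$ of $B$, and write
\[
Q=Q_0+q,\quad q=\sum_j q_j\delta_j,\qquad V=\sum_i V_i\,\delta_i^{p},\qquad M_{ij}:=\frac{\partial V_i}{\partial q_j}.
\]
We identify $V$ with the column vector $(V_1,\dots,V_d)^t$.

For a local section $v$ of $T$ define
\[
\Theta(v):=\begin{pmatrix}-v'/2&v\\ Qv-v''/2&v'/2\end{pmatrix},\qquad
\cD v:=v'''-4Qv'-2Q'v .
\]
Thus $\cD v=0$ is the symmetric square of \eqref{ode}. One computes that
\begin{equation}\label{lift}
\Theta(v)'-[A,\Theta(v)]=-\frac12\begin{pmatrix}0&0\\ \cD v&0\end{pmatrix},
\end{equation}
and that $\Theta(v)$ is the only traceless matrix with upper right entry $v$ whose covariant derivative is strictly lower triangular. Therefore $\Theta$ and $\cD$ do not depend on the choice of $\partial$. Since $Q$ and all derivatives $f'$ of regular functions vanish on $D$, we obtain an operator
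\[
\cD:T\longrightarrow K^{2}(-D).
\]
As $\psi$ is horizontal, there is a section $h\in H^{0}(X,K^{p-1})$ such that
\begin{equation}\label{h}
\psi=-\Theta(h),\qquad \cD h=0,\qquad 4V=h'^{2}-2hh''+4Qh^{2}.
\end{equation}
Up to a constant, $h$ is Mochizuki's square Hasse invariant. By \eqref{residue}, it does not vanish at any marked point.

The next lemma is essentially contained in \cite[Chapter II, \S2]{M1}. We include its short proof in order to fix the normalizations.

\begin{lemma}\label{degrees}
The section $h$ is a polynomial in $q$ of degree $n$ with leading term $q^{n}$, and $V$ is a polynomial of degree $p$ with leading term $q^{p}$. If $z$ is a local coordinate on $X\setminus D$ and $\partial=d/dz$, then
\begin{equation}\label{dV}
dV(\delta)=\partial^{p-1}(h\delta),\qquad \delta\in B .
\end{equation}
In particular, the entries of $M$ have degree at most $n$.
\end{lemma}

\begin{proof}
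For $\partial=d/dz$ we have $\psi=(\partial-A)^{p}$. Give $Q^{(j)}$ the weight $j+2$. Then $h$ is a differential polynomial in $Q$ of weight $p-1$, and $Q^{n}$ is the only monomial of this weight whose degree is at least $n$. For constant $Q$ we have $\psi=-Q^{n}A$, so this monomial has coefficient $1$. The assertion on $V$ now follows from \eqref{h}.

Let $E$ be the matrix whose only nonzero entry is a $1$ in the lower left corner. In the direction $\delta$, the variation of $\nabla_\partial$ is $-\delta E$. By Jacobson's formula, the variation of $\psi$ is $\dot\psi=(\operatorname{ad}\nabla_\partial)^{p-1}(-\delta E)$. Since $V=\frac12\tr\psi^{2}$ and $\psi$ is horizontal,
\[
dV(\delta)=\tr(\psi\dot\psi)=\partial^{p-1}\tr(-\delta\psi E)=\partial^{p-1}(h\delta).\qedhere
\]
\end{proof}

Suppose for the moment that $(g,r)=(1,2)$. Then $K^{2}(-D)\cong\cO_X(D)$, and the pencil $B$ defines a double cover $X\to\PP^{1}$ having $D$ as a reduced fibre. Let
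\[
c_1,c_2,c_3,c_4\in X\setminus D
\]
be its ramification points. A nonzero element of $B$ which vanishes at $c_i$ has a zero of order exactly two there, and double zeros occur at no other point. After trivializing $K$ at $c_i$, evaluation at $c_i$ is a nonzero linear form on $\{\delta^p\,|\,\delta\in B\}$. We denote it by the row vector $\tau_i$, so that $\tau_iV=V(c_i)$.

\begin{lemma}\label{zeros}
Let $r>0$ and $2g-2+r\leq2$. Suppose that the $p$-curvature $\psi$ of an indigenous bundle vanishes at a point $c\in X$. Then $c$ is the only zero of $\psi$, its order is exactly $p$, and $V\neq0$. Moreover $(g,r)=(1,2)$, and $c=c_i$ and $\tau_iV=0$ for some $i$.
\end{lemma}

\begin{proof}
Since $h$ has no zero on $D\neq\emptyset$, we have $h\neq0$ and $c\notin D$. At a point outside $D$, the equation $\psi'=[A,\psi]$ shows that the order of $\psi$ is divisible by $p$. The number of zeros of $h$ is
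\[
(p-1)(2g-2+r)<2p .
\]
Hence $2g-2+r=2$, and $\psi$ has a single zero, of order $p$.

Assume that $V=0$. At any point outside $D$, write $\psi=-z^{pm}\Theta(h_1)$, where $h=z^{pm}h_1$ and $h_1,h_1',h_1''$ do not all vanish at $z=0$. By \eqref{h},
\[
h_1'^{2}-2h_1h_1''+4Qh_1^{2}=0 ,
\]
so the order of $h_1$ is $0$ or $2$. Thus $h$ has odd order at $c$ and even order elsewhere. This is impossible, because the number of its zeros is even.

So $V=\delta^{p}$ with $0\neq\delta\in B$, and $\delta$ has a multiple zero at $c$. This excludes the type $(0,4)$, for which $K^{2}(-D)$ has degree zero. For the type $(1,2)$ it gives $c=c_i$ and $\tau_iV=0$.
\end{proof}

\section{Two identities for the Verschiebung}\label{sec3}

In this section the type $(g,r)$ is arbitrary. We construct $N$, $\alpha$ and $\beta$ by taking residues at one point of $X$.

Fix $o\in X\setminus D$ and a local coordinate $z$ at $o$, and put $U:=X\setminus\{o\}$. Using $\partial=d/dz$, we expand sections of the powers of $K$ as Laurent series. For $f\in k((z))$, let $\Res f$ be the coefficient of $z^{-1}$. We have $H^{0}(X,T)=0$, and $H^{1}(X,T)$ is Serre dual to $B$. So there are $e_1,\dots,e_d\in k((z))$ such that
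\begin{equation}\label{split}
k((z))=\Big(\bigoplus_j k\,e_j\Big)\oplus T(U)\oplus k[[z]],
\end{equation}
and the coefficient of $e_j$ in the decomposition of $f$ is $\Res(f\delta_j)$.

The operator $\cD$ is skew-adjoint, so
\[
\Omega(f_1,f_2):=\Res(f_1\,\cD f_2)
\]
is a skew-symmetric form on $k((z))$, depending on $q$. It vanishes on $k[[z]]\times k[[z]]$. It also vanishes on $T(U)\times T(U)$ by the residue theorem, since $T\otimes K^{2}(-D)=\omega_X$.

Put $\eta_i:=e_i^{p}\in k((z^{p}))$. Since $\Res(\eta_i\delta_j^{p}z^{p-1})=(\Res e_i\delta_j)^{p}$, we have
\begin{equation}\label{Vi}
V_i=\Res(\eta_iVz^{p-1}),\qquad M_{ij}=-\Res(\eta_ih\delta_j).
\end{equation}
The second formula follows from the first, from \eqref{dV} and from $\partial^{p-1}z^{p-1}=-1$, by integration by parts. Therefore \eqref{split} gives
\begin{equation}\label{decomp}
-\eta_ih=\varepsilon_i+v_i+w_i,\qquad \varepsilon_i=\sum_jM_{ij}e_j,
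\end{equation}
with $v_i\in T(U)$ and $w_i\in k[[z]]$. We define
\begin{equation}\label{defN}
N_{ij}:=\Omega\big(e_j,\,v_i+\tfrac12\varepsilon_i\big).
\end{equation}
The three terms in \eqref{decomp} depend linearly on $h$, and $\cD$ has degree one in $q$. So the entries of $N$ are polynomials of degree at most $n+1$.

\begin{theorem}\label{identities}
We have
\begin{equation}\label{symm}
MN^{t}=NM^{t}.
\end{equation}
Furthermore, there are column vectors $\alpha$ and $\beta$ of polynomials in $q$, of degrees at most $n$ and $n+1$ respectively, such that
\begin{equation}\label{euler}
4V=N\alpha+M\beta .
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1.} We prove \eqref{symm}.

Since $\eta_i'=0$, we have $\cD(\eta_ih)=0$. Thus $\eta_ih$ lies in the radical of $\Omega$. Using \eqref{decomp} and $\Omega(v_i,v_l)=0$, we find
\begin{align*}
(MN^{t}-NM^{t})_{il}
&=\Omega\big(\varepsilon_i,v_l+\tfrac12\varepsilon_l\big)-\Omega\big(\varepsilon_l,v_i+\tfrac12\varepsilon_i\big)\\
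&=\Omega(\varepsilon_i+v_i,\varepsilon_l+v_l)=\Omega(w_i,w_l)=0 .
\end{align*}

\textbf{Step 2.} We write $V_i$ as a residue which is linear in $\eta_ih$.

For a local section $\zeta$ of $K^{1-p}$ put
\[
\cP\zeta:=h\zeta''+3h'\zeta'+(3h''-4Qh)\zeta .
\]
If $\xi$ is a section of $T^{p}$, then $\xi h$ is a section of $T$, and $\cD h=0$ gives
\begin{equation}\label{DP}
\cD(\xi h)=\cP(\xi').
\end{equation}
It follows that $\cP$ is independent of $\partial$. Indeed, the operators obtained from two choices of $\partial$ have the same principal symbol $h$, so their difference has order at most one. By \eqref{DP} it kills all derivatives. In a local coordinate $s$ these include $1$ and $s$, because $p\neq2$. So the difference is zero. Each term of $\cP\zeta$ vanishes on $D$, and we obtain an operator $\cP:K^{1-p}\to K^{2}(-D)$.

For $\zeta\in k((z))$, integration by parts and \eqref{h} yield
\begin{align*}
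\Res(\eta_ih\,\cP\zeta)&=\Res\Big(\eta_i\zeta\big[(h^{2})''-3(hh')'+3hh''-4Qh^{2}\big]\Big)\\
&=-4\Res(\eta_iV\zeta).
\end{align*}
Take $\zeta=\zeta_o:=z^{p-1}$. As $w_i\cP\zeta_o$ is regular at $o$, we deduce from \eqref{Vi} and \eqref{decomp} that
\begin{equation}\label{step2}
4V_i=\Res(\varepsilon_i\cP\zeta_o)+\Res(v_i\cP\zeta_o).
\end{equation}

\textbf{Step 3.} We prove \eqref{euler}.

Twisting the logarithmic Cartier operator by $T^{p}$, we get an $\cO_X^{p}$-linear surjection from $K^{1-p}$ onto the sheaf $\cO_X^{p}$ of $p$-th powers. In a local coordinate on $X\setminus D$ it is $\zeta\mapsto-\partial^{p-1}\zeta$. Since $U$ is affine, some $\zeta_U\in K^{1-p}(U)$ is mapped to $1$. Then $\partial^{p-1}(\zeta_U-\zeta_o)=0$, so
\[
\zeta_U-\zeta_o=\xi'\qquad\text{for some }\xi\in k((z)).
\]
The series $\xi$ does not depend on $q$. We define $\alpha$ by decomposing $\xi h$ according to \eqref{split}:
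\[
\xi h=\varepsilon+v+w,\qquad\varepsilon=\sum_j\alpha_je_j,\quad v\in T(U),\quad w\in k[[z]] .
\]
The residue theorem gives $\Res(v_i\cP\zeta_U)=0$. Also $\Omega(v_i,w)=-\Omega(\varepsilon_i,w)$ by \eqref{decomp}. Together with \eqref{DP}, these give
\begin{align*}
\Res(v_i\cP\zeta_o)&=-\Omega(v_i,\xi h)=\Omega(\varepsilon,v_i)+\Omega(\varepsilon_i,w)\\
&=\sum_jN_{ij}\alpha_j+\Omega\big(\varepsilon_i,w+\tfrac12\varepsilon\big).
\end{align*}
Substituting this in \eqref{step2}, we obtain \eqref{euler} with
\[
\beta_j:=\Res(e_j\cP\zeta_o)+\Omega\big(e_j,w+\tfrac12\varepsilon\big).
\]
The bounds on the degrees follow from Lemma \ref{degrees}.
\end{proof}

From now on we embed $\cS$ in $\PP^{d}$, with hyperplane at infinity $q_0=0$. We regard the entries of
\[
M,\quad\alpha,\quad N,\quad\beta,\quad V
\]
as homogeneous forms of degrees $n$, $n$, $n+1$, $n+1$, $p$ respectively. The identities \eqref{symm} and \eqref{euler} then hold on all of $\PP^d$. A point at infinity is represented by a nonzero $q\in B$. At such a point, \eqref{dV}, \eqref{decomp} and \eqref{defN} remain valid if we replace $h$, $V$ and $\cD$ by their leading terms
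\begin{equation}\label{infinity}
h=q^{n},\qquad V=q^{p},\qquad \cD v=-4qv'-2q'v ,
\end{equation}
and read $dV$ in \eqref{dV} as the linear map with matrix $M$. Note that $V$ has no zero at infinity.

\section{The rank of $(M,N)$}\label{sec4}

In this section we assume that $(g,r)$ is $(1,1)$, $(0,4)$ or $(1,2)$. We locate the points where the $d\times2d$ matrix $(M,N)$ has rank less than $d$, and we estimate the order to which it can degenerate along an arc.

We begin with an observation which is used in both propositions below. Let $\Lambda=k[t]/(t^{\nu})$ with $\nu\geq1$, and consider a $\Lambda$-valued point of $\PP^{d}$. Suppose that a row vector $\eta=(\eta^1,\dots,\eta^d)\in\Lambda^{d}$ satisfies
\[
\eta M=\eta N=0,\qquad\eta\not\equiv0\pmod t ,
\]
and put $\hat\eta:=\sum_i\eta^{i}\eta_i\in\Lambda((z^p))$. By \eqref{decomp} and $\eta M=0$,
\begin{equation}\label{vw}
-\hat\eta h=v+w,\qquad v\in T(U)\otimes\Lambda,\quad w\in\Lambda[[z]].
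\end{equation}
Then $\cD v=-\cD w$ is regular both on $U$ and at $o$, so it belongs to $B\otimes\Lambda$. By \eqref{defN}, its coordinates are the entries of $\eta N$. Hence
\begin{equation}\label{Dv}
\cD v=\cD w=0 .
\end{equation}
Since $h\not\equiv0\pmod t$, we can form the meromorphic sections $f_U:=v/h$ and $f_o:=w/h$ of $T^p$.

\begin{lemma}\label{pole}
The sections $f_U$ and $f_o$ are horizontal. Modulo $t$, either $f_U$ has a pole in $U$ or $f_o$ has a pole at $o$. This holds if the given point lies in $\cS$, and also if $\nu=1$ and it lies at infinity. In the first case $f_U\psi$ is regular on $U$ and $f_o\psi$ is regular at $o$.
\end{lemma}

\begin{proof}
At infinity, \eqref{infinity} gives $\cD(fq^{n})=-4q^{n+1}f'$. So $f_U'=f_o'=0$ by \eqref{Dv}.

For a point of $\cS$, the endomorphism $\Theta(v)$ is horizontal by \eqref{lift} and \eqref{Dv}, so it commutes with $\psi=-\Theta(h)$. As $p\neq2$, the bracket $\bigwedge^2\mathfrak{sl}_2\to\mathfrak{sl}_2$ is an isomorphism. Hence $\Theta(v)=f_U\Theta(h)$ wherever $h$ is invertible. Since $\Theta(v)$ and $\Theta(h)$ are both horizontal, so is $f_U$, and $f_U\psi=-\Theta(v)$ is regular on $U$. The same argument applies to $f_o$.

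Finally, reduce modulo $t$ and suppose that there is no pole. Then $f_U$ and $f_o$ are the $p$-th powers of elements of $T(U)$ and of $k[[z]]$. Taking $p$-th roots in $-\hat\eta=f_U+f_o$, we find a nontrivial linear combination of the $e_i$ in $T(U)+k[[z]]$. This contradicts \eqref{split}.
\end{proof}

\begin{proposition}\label{rank}
Suppose that $\rank(M,N)<d$ at a point $x\in\PP^{d}$. Then $x\in\cS$, and the $p$-curvature of $x$ vanishes at some point of $X$. In particular, $(M,N)$ has rank $d$ at infinity and at all points of $\cN$. If $d=1$, it has rank $1$ everywhere.
\end{proposition}

\begin{proof}
We apply Lemma \ref{pole} with $\nu=1$. The pole which it provides has order at least $p$, because $f_U$ and $f_o$ are horizontal.

Suppose that $x$ is at infinity, represented by $q\in B$. As a section of $K^{2}$, $q$ has only zeros of order at most two. For the type $(1,1)$ its divisor is $2D$, and for $(0,4)$ it is $D$. For $(1,2)$ it is $D+D_1$, where $D_1\in|D|$ is either equal to $D$ or disjoint from it. So the zeros of $h=q^{n}$ have order less than $p$. Hence $v/h$ and $w/h$ cannot have poles of order $p$ or more, a contradiction.

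Thus $x\in\cS$. As $f_U\psi$ and $f_o\psi$ are regular, $\psi$ vanishes at the pole. The remaining assertions follow from Lemma \ref{zeros}.
\end{proof}

The exponent $2\nu$ in the next proposition is essential for Section \ref{sec5}.

\begin{proposition}\label{order}
Let $(g,r)=(1,2)$. Consider a $k[[t]]$-valued point of $\cS$ and a row vector $\eta\in k[[t]]^{2}$ which is nonzero modulo $t$. Suppose that
\[
\eta M\equiv\eta N\equiv0\pmod{t^{\nu}}
\]
for some $\nu\geq1$. Then $V\not\equiv0\pmod t$, and there is $i\in\{1,2,3,4\}$ with
\[
\tau_iV\equiv0\pmod{t^{2\nu}} .
\]
\end{proposition}

\begin{proof}
By Proposition \ref{rank} and Lemma \ref{zeros}, the reduction of $\psi$ modulo $t$ has a single zero $c_i$, of order $p$. Moreover $V\not\equiv0$ and $\tau_iV\equiv0$ modulo $t$.

Let $s$ be a local coordinate at $c_i$ and put $u:=s^{p}$. Let $\mathfrak a\subset k[[t,s]]$ be the ideal generated by the entries of $\psi$. It is stable under $d/ds$, because $\psi$ is horizontal. So if $\sum_{j<p}a_j(t,u)s^{j}$ lies in $\mathfrak a$, then every $a_j$ does. In other words, $\mathfrak a$ is generated by $\mathfrak a_0:=\mathfrak a\cap k[[t,u]]$. Modulo $t$ this ideal is $(u)$. By the Weierstrass preparation theorem,
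\[
\mathfrak a_0=\big(u-u_0(t),\,b(t)\big)\qquad\text{for some }u_0,b\in t\,k[[t]] .
\]

We claim that $t^{\nu}$ divides $b$. Apply Lemma \ref{pole} over $\Lambda=k[t]/(t^{\nu})$. Let $f\in\Lambda((u))$ be the expansion at $c_i$ of $f_U$ if $c_i\neq o$, and of $f_o$ if $c_i=o$. Since $f\psi$ is regular, $f\mathfrak a_0\subset\Lambda[[u]]$. Therefore
\[
f\in\frac{\kappa}{u-u_0}+\Lambda[[u]]\qquad\text{with }\kappa\in\Lambda,\quad\kappa b=0 .
\]
The pole given by Lemma \ref{pole} can only be at $c_i$, so $\kappa$ is a unit. This proves the claim.

Since $k[[t,s]]$ is free over $k[[t,u]]$ with basis $1,s,\dots,s^{p-1}$, the expansion of $V=-\det\psi$ at $c_i$ lies in
\[
\mathfrak a^{2}\cap k[[t,u]]=\mathfrak a_0^{2}\subset(u-u_0,t^{\nu})^{2}.
\]
Choose a basis $\delta,\tilde\delta$ of $B$ such that $\delta(c_i)\neq0$ and $\tilde\delta$ has a double zero at $c_i$. Write $V=\tau\delta^{p}+\sigma\tilde\delta^{p}$ with $\tau,\sigma\in k[[t]]$. Then $\tau$ is a nonzero constant multiple of $\tau_iV$, and $\sigma$ is a unit. We have
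\[
\tau+\sigma G(u)\in(u-u_0,t^{\nu})^{2},
\]
where $G:=(\tilde\delta/\delta)^{p}\in k[[u]]$ has order exactly two. Differentiating in $u$ and putting $u=u_0$, we see that $t^{\nu}$ divides $(dG/du)(u_0)$. As $p\neq2$, it follows that $t^\nu$ divides $u_0$, and so $t^{2\nu}$ divides $G(u_0)$. But $t^{2\nu}$ also divides $\tau+\sigma G(u_0)$. Hence it divides $\tau$.
\end{proof}

\section{The degeneracy scheme}\label{sec5}

In this section $(g,r)=(1,2)$, so that $d=2$. We define a subscheme $W\subset\PP^{2}$, prove that it is finite, and compare it with $\cN$.

\begin{lemma}\label{special}
Let $x$ be a point at infinity at which $\tau_iV=0$. Then $\tau_iM\neq0$ at $x$.
\end{lemma}

\begin{proof}
Represent $x$ by $q\in B$. Since $V=q^{p}$, the section $q$ vanishes at $c_i$, necessarily to order exactly two. Choose $\delta\in B$ with $\delta(c_i)\neq0$. Then $q^{n}\delta$ has order exactly $p-1$ at $c_i$, so $\partial^{p-1}(q^{n}\delta)$ does not vanish there. The lemma follows from \eqref{dV} and \eqref{infinity}.
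\end{proof}

In particular $M\neq0$. Let $R$ be the greatest common divisor of its four entries, and write
\[
M=RM_0,\qquad e:=\deg R,\qquad 0\leq e\leq n .
\]
We define $W\subset\PP^{2}$ by the vanishing of the $2\times2$ minors of the $3\times2$ matrix
\[
\begin{pmatrix}M_0\\ \alpha^{t}\end{pmatrix}.
\]
Dividing \eqref{symm} by $R$, we get
\begin{equation}\label{symm0}
M_0N^{t}=NM_0^{t}.
\end{equation}

\subsection{Finiteness of $W$}

\begin{theorem}\label{finite}
The scheme $W$ is finite, of length $3n^{2}-4ne+e^{2}$.
\end{theorem}

\begin{proof}
The rows of the matrix have degrees $n-e$, $n-e$, $n$. If $W$ is finite, then the Hilbert--Burch resolution (or the Porteous formula) shows that its length is $2n(n-e)+(n-e)^{2}$, as stated. So assume that $W$ contains an irreducible curve, of degree $\gamma\geq1$. Let $\Gamma$ be its normalization. We shall count the zeros of a section on $\Gamma$ in two ways.

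\textbf{Step 1.} We construct the section and bound the number of its zeros from below.

The entries of $M_0$ have no common factor, so $M_0$ has rank exactly one at the generic point of $\Gamma$. Its left and right kernels extend to line subbundles
\[
\cL_1,\ \cL_2\subset\cO_\Gamma^{2},\qquad\deg\cL_1=-a,\quad\deg\cL_2=-b,
\]
consisting of row vectors and of column vectors respectively. The annihilator $\cL_1^{\perp}$ also has degree $-a$. Since $M_0$ induces a nonzero map $\cO_\Gamma^{2}/\cL_2\to\cL_1^{\perp}(n-e)$, we have
\begin{equation}\label{ab}
a+b\leq(n-e)\gamma\leq n\gamma .
\end{equation}
Let $\eta$ be a local generator of $\cL_1$. By \eqref{symm0}, $M_0(\eta N)^{t}=N(\eta M_0)^{t}=0$. Thus $\eta\mapsto(\eta N)^{t}$ defines a map
\[
\varphi:\cL_1\longrightarrow\cL_2(n+1).
\]
At a zero of $\varphi$ we have $\eta M=\eta N=0$. By Proposition \ref{rank}, $\varphi$ does not vanish at any point of $\Gamma$ lying over the line at infinity. Such points exist, so $\varphi\neq0$. By \eqref{ab},
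\begin{equation}\label{lower}
\deg\operatorname{div}\varphi=(n+1)\gamma+a-b\geq\gamma+2a .
\end{equation}

\textbf{Step 2.} We show that $V$ takes values in $\cL_1^{\perp}$, and that each $\tau_i$ restricts to a nonzero map $\cL_1^{\perp}\to\cO_\Gamma$.

At the generic point of $\Gamma$ the row $\alpha^{t}$ lies in the row space of $M_0$, so it annihilates $\cL_2$. Hence $\eta N\alpha=0$, and \eqref{euler} gives $\eta V=0$. This is the first assertion.

Suppose that $\tau_i$ vanishes identically on $\cL_1^{\perp}$. Then $\tau_i$ generates $\cL_1$, so $\tau_iV=0$ and $\tau_iM=0$ on all of $\Gamma$. At a point at infinity this contradicts Lemma \ref{special}.

\textbf{Step 3.} We bound the number of zeros of $\varphi$ from above.

Let $\varphi$ have a zero of order $\nu\geq1$ at a point of $\Gamma$. This point lies over $\cS$, and we apply Proposition \ref{order} with $t$ a local parameter. It shows that $V$ generates $\cL_1^{\perp}$ there, and that one of the four maps $\tau_i:\cL_1^{\perp}\to\cO_\Gamma$ has a zero of order at least $2\nu$. By Step 2, each of these maps has exactly $a$ zeros, counted with multiplicity. Summing over the zeros of $\varphi$, we obtain
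\[
2\deg\operatorname{div}\varphi\leq4a .
\]
This contradicts \eqref{lower}, because $\gamma\geq1$.
\end{proof}

\subsection{The length of $W$ at a non-reduced point of $\cN$}
For $x\in\cN$, let $\cO$ be the completed local ring of $\cS$ at $x$, with maximal ideal $\fm$. We write $(V)\subset\cO$ for the ideal generated by the entries of $V$, and similarly for other vectors. Put
\[
m_x:=\len\cO/(V),\qquad\lambda_x:=\len\cO/(V,R).
\]
Thus $\lambda_x=0$ unless $R(x)=0$. We need the following fact on complete intersections, which holds in any characteristic.\medskip

\noindent\textbf{Theorem 5.A.} (Scheja--Storch \cite[\S4]{SS}) \emph{Let $V_1,V_2$ generate an ideal of finite colength $m\geq1$ in $k[[t_1,t_2]]$, and write $V_i=\sum_jC_{ij}t_j$. Then}
\[
\det(\partial V_i/\partial t_j)\equiv m\det C\pmod{(V_1,V_2)}.
\]

\begin{proposition}\label{local}
If $m_x\geq2$, then $m_x\leq\len_xW+3\lambda_x$.
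\end{proposition}

\begin{proof}
Put $J_0:=\det M_0$ and $J:=\det M=R^{2}J_0$. Up to sign, the other two minors defining $W$ are the entries of $\rho:=\adj(M_0)^{t}\alpha$. For $2\times2$ matrices, \eqref{symm0} is equivalent to the symmetry of $\adj(M_0)N$. Multiplying \eqref{euler} by $\adj(M_0)$, we therefore obtain the first of the two equations
\[
N^{t}\rho=4\adj(M_0)V-RJ_0\beta,\qquad M_0^{t}\rho=J_0\alpha .
\]
The second is immediate. By Proposition \ref{rank}, the matrix $(M,N)$ has rank two at $x$, and hence so does $(M_0,N)$. So we can solve these equations for $\rho$ over $\cO$. This shows that the ideal $I\subset\cO$ of $W$ satisfies
\begin{equation}\label{ideal}
I\subset(J_0)+(\adj(M_0)V).
\end{equation}

Choose affine coordinates $t_1,t_2$ centred at $x$, and let $C$ be as in Theorem 5.A. Then $C\equiv M\pmod\fm$ and $\det C\cdot(t_1,t_2)^t=\adj(C)V$. Hence Theorem 5.A implies
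\begin{equation}\label{socle}
J\fm\subset\mathfrak c:=\fm(V)+(\adj(M)V)\subset(V).
\end{equation}

\textbf{Case 1.} $R(x)\neq0$.

Then \eqref{ideal} gives $I\subset(J)+\mathfrak c$. The ideal $\fm(V)$ has colength $m_x+2$. Since $m_x\geq2$, the matrix $M(x)$ is singular, so $\adj M(x)$ has rank at most one. Thus $\mathfrak c/\fm(V)$ has length at most one. By \eqref{socle}, the same is true of $((J)+\mathfrak c)/\mathfrak c$. Consequently
\[
\len_xW\geq(m_x+2)-1-1=m_x .
\]

\textbf{Case 2.} $R(x)=0$.

Let $\bar\cO:=\cO/(V)$. By \eqref{ideal}, the image of $I$ in $\bar\cO$ is contained in $J_0\bar\cO$. By \eqref{socle}, this cyclic module is killed by $R^{2}\fm$. So its length is at most
\[
\len\bar\cO/R^{2}\fm\bar\cO\leq2\lambda_x+1\leq3\lambda_x .
\]
Hence $\len_xW\geq m_x-3\lambda_x$.
\end{proof}

\begin{lemma}\label{lambda}
We have $\sum_{x\in\cN}\lambda_x\leq ne$.
\end{lemma}

\begin{proof}
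We may assume that $e>0$. Let $x\in\cN$ satisfy $R(x)=0$. Then $M(x)=0$, so $N(x)$ is invertible by Proposition \ref{rank}. Hence \eqref{euler} gives $(V,R)=(\alpha,R)$ in $\cO$.

Again by \eqref{euler}, every common zero of $\alpha_1$, $\alpha_2$ and $R$ in $\PP^{2}$ is a zero of $V$, so there are only finitely many. Therefore a general linear combination of $\alpha_1$ and $\alpha_2$ is a form of degree $n$ which is coprime to $R$. Its intersection multiplicity with $R$ at $x$ is at least $\lambda_x$, and the lemma follows from B\'ezout's theorem.
\end{proof}

\section{The number of ordinary bundles}\label{sec6}

We now combine the results of Section \ref{sec5} to count the reduced points of $\cN$, and then pass to stable curves.

\begin{theorem}\label{count}
Let $(X,D)$ be smooth of type $(1,2)$. Then the non-reduced points of $\cN$ have total length at most $3n^{2}$. Hence the number of nilpotent ordinary indigenous bundles on $(X,D)$ is at least
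\[
p^{2}-3n^{2}=\frac{p^{2}+6p-3}{4}.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{local}, Theorem \ref{finite} and Lemma \ref{lambda},
\[
\sum_{m_x\geq2}m_x\leq(3n^{2}-4ne+e^{2})+3ne=3n^{2}-e(n-e)\leq3n^{2}.
\]
The second assertion follows from Theorem 2.A-(ii).
\end{proof}

\begin{remark}\label{sharp}
Equality holds when $p=3$ and $X$ is supersingular. To see this, work on $X\setminus D$ with a translation invariant vector field $\partial$. Then $\partial^{3}=0$ and $h=Q$, and the potentials $Q$ are the functions with double poles on $D$ and leading coefficient $-1/4=-1$. By \eqref{h},
\[
V=Q'^{2}+QQ''+Q^{3}.
\]
Let $w$ be a function with simple poles of residues $1$ and $-1$ at the marked points, and no other poles. Then $w''+w^{3}$ is a cube whose poles have order less than three, so it is constant. After adding a constant to $w$, we may assume that $w''+w^{3}=0$. For $Q=-(w+c)^{2}$, with $c$ a constant, we get $V=-c^{3}(w+c)^{3}$. So $Q=-w^{2}$ is a point of $\cN$ of length at least three. By Theorem \ref{count}, there are exactly six reduced points.
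\end{remark}

To treat stable curves we also need the types with $d\leq1$. Earlier work on them was mentioned in Section 1. In our setting they take only a few lines.

\begin{lemma}\label{low}
Every smooth curve of type $(0,3)$, $(0,4)$ or $(1,1)$ is hyperbolically ordinary.
\end{lemma}

\begin{proof}
For the type $(0,3)$, the scheme $\cN$ has length one. Let $d=1$. If $M$ were identically zero, then by Proposition \ref{rank} the form $N$ of degree $n+1$ would have no zero on $\PP^{1}$, which is absurd. So $M=dV_1/dq_1$ is a nonzero polynomial of degree at most $n$. A root of $V_1$ of multiplicity $m\geq2$ is a root of $M$ of multiplicity at least $m-1\geq m/2$. Thus the multiple roots of $V_1$ have total multiplicity at most $2n<p$.
\end{proof}

The next lemma is the gluing argument which underlies Mochizuki's treatment of totally degenerate curves in \cite[Chapter II, \S3]{M1}.

\begin{lemma}\label{glue}
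Let $(X,D)$ be a pointed stable curve. Let $(X_l,D_l)$ be the components of its normalization, marked at the preimages of $D$ and of the nodes. If all $(X_l,D_l)$ are hyperbolically ordinary, then so is $(X,D)$.
\end{lemma}

\begin{proof}
We use the subscript $l$ for the objects attached to $(X_l,D_l)$. At each node $c$, choose $\partial$ as in \eqref{residue}. Then $Q(c)$ is an affine function on $\cS$, with linear part $\delta\mapsto\delta(c)$. The common kernel of these linear forms is $\bigoplus_lB_l$, whose codimension in $B$ is the number of nodes. So the equations $Q(c)=0$ define a nonempty affine subspace $\cS_0\subset\cS$. Restriction to the normalization is a map $\cS_0\to\prod_l\cS_l$ of affine spaces under $\bigoplus_l B_l$, and hence an isomorphism. It is compatible with the $p$-curvature, so $\cN\cap\cS_0\cong\prod_l\cN_l$. By assumption, this scheme has a reduced point $x$.

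By \eqref{residue}, the ideal of $\cN$ contains $Q(c)(1-Q(c)^{n})^{2}$ for every node $c$. Near $x$ it therefore contains all the $Q(c)$. So $\cN=\cN\cap\cS_0$ near $x$, and $x$ is a reduced point of $\cN$.
\end{proof}

\begin{theorem}\label{stable}
\ 
\begin{enumerate}
\item[(a)] Every pointed stable curve of type $(1,2)$, and every singular stable curve of genus two, is hyperbolically ordinary.
\item[(b)] Up to isomorphism, at most finitely many smooth curves of genus two over $k$ fail to be hyperbolically ordinary, and any such curve is defined over a finite field.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Each component of the normalization has a type $(g_l,r_l)$ with $r_l>0$ and $0<2g_l-2+r_l\leq2$. This leaves the types $(0,3)$, $(0,4)$, $(1,1)$ and $(1,2)$. The assertion follows from Theorem \ref{count} and Lemmas \ref{low} and \ref{glue}.

(b) By Theorem 2.A-(iii), the curves which are not hyperbolically ordinary form a closed subset $Z$ of the projective coarse moduli space $\overline{M}_2$ over $\mathbb F_p$. By (a), $Z$ is contained in $M_2$, which is affine by a theorem of Igusa \cite{I}. Being both proper and affine, $Z$ is finite over $\mathbb F_p$. So it has finitely many $k$-points, and all of them are $\overline{\mathbb F}_p$-points.
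\end{proof}

\end{document}
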